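\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Vt}{\widetilde V}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Projective structures of rank 3 on $\T^4$ and commutative algebras}
\author{Claude}
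\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leitner and Riestenberg classified the projective structures of rank $3$ on $\T^4$, with respect to a nilpotent group without elliptic elements, by a separate computation for each of seven groups. We give a short proof that treats the seven groups together. Apart from one family, the abelian group of such a structure is cut out of a commutative algebra by a linear form $\lambda$, and $\lambda\circ\log$ is an invariant function. The gluing of bricks then depends only on the size of each block and on one value of $\lambda$ per block. The gluing rule and the count of bricks hold for structures of rank $d-1$ on $\T^d$ in every dimension $d\ge2$.
\end{abstract}

\section{Introduction}

A projective structure on a $d$-manifold $V$ consists of a holonomy representation $h\colon\Gamma\to\SL(d+1,\R)$ of the fundamental group and an equivariant local diffeomorphism $D$ from the universal cover $\Vt$ to the sphere $\Sph^d$ of rays in $\R^{d+1}$. The structure is \emph{affine} if the holonomy preserves an open hemisphere containing the image of $D$. The two-torus already carries structures that are not homogeneous; see \cite{NY74}, \cite{ST83}.

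Benoist \cite{Ben94}, \cite{Ben00} organized the structures on tori as follows. Up to finite index the holonomy lies in a maximal connected nilpotent group $N$, whose orbits cut $\Vt$ into pieces called \emph{bricks}. The least dimension of an $N$-orbit in the developing image is the \emph{rank}. We assume throughout that $N$ has no elliptic elements. The rank is then also the dimension of an abelian group $B\subset N$ attached to the structure. In rank $d-1$ the bricks are arranged along a line, and the problem is to find the possible groups $B$ and the possible sequences of bricks. For $d=3$ this is the subject of a series of exercises in \cite{Ben00}. Leitner and Riestenberg \cite{LR} worked through these and solved the problem for $d=4$.

\subsection*{Rank 3}
We give a new proof of their main theorem and its consequences \cite[Theorems 4.1 and 1.3]{LR}.

\begin{theorem}[Leitner--Riestenberg]\label{thm:intro}
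Let $N\subset\SL(5,\R)$ be a maximal connected nilpotent subgroup without elliptic elements. The groups $B$ of the rank $3$ structures on $\T^4$ with respect to $N$, and their bricks, are exactly those listed in Theorem~\ref{thm:main}, and every admissible periodic word is realized. Moreover:
\begin{enumerate}
\item There is no such structure when $N$ is unipotent.
\item If $B$ has a single brick, every structure with group $B$ is affine and repeats this brick, in a chain of period $2$ or $4$. If $B$ has at least two bricks, there are infinitely many structures with group $B$ and a common holonomy group, no two of whose universal covers are related by an isomorphism normalizing $N$.
\item If $B$ has at least two bricks, the structure determines $N$ up to conjugacy. Structures that occur for two non-conjugate groups $N$ have a single brick, and they arise in exactly three families.
\end{enumerate}
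\end{theorem}

The proof in \cite{LR}, the only earlier one we know, takes the seven groups $N$ in turn. For each it finds normal forms for the Lie algebra $\bb$ of $B$, tests freeness by minors, and computes a $B$-invariant function for each normal form. General lemmas then turn the limits of this function into properness of the action, and glue the bricks into a torus. We keep the idea, due to \cite{LR}, of reading the gluing from the poles and logarithmic singularities of an invariant function. The rest is replaced by three observations.
\begin{itemize}
\item With one exception, $\R^{d+1}$ is a commutative algebra $A$ acting on itself, and $\R I\oplus\bb$ is the kernel of a linear form $\lambda$ on $A$ (Proposition~\ref{prop:algebra}). In the exceptional case a ratio of two coordinates is invariant.
\item The function $\lambda(\log p)$ is invariant. The last term of the logarithmic series on each block decides both freeness on the corresponding faces and the limits there (Proposition~\ref{prop:ends}).
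\item A torus is swept out by a path transverse to the $B$-orbits, so no properness criterion or gluing construction is needed (Theorem~\ref{thm:words}).
\end{itemize}

The passage from a commutative group with an open orbit to a commutative algebra goes back to Knop--Lange \cite{KL84} and Hassett--Tschinkel \cite{HT99}. The equation $\lambda(\log p)=0$ for an orbit of codimension one is familiar in that theory; see \cite{AS11} and the survey \cite{AZ22}. Sweeping out a transverse curve is the classical way to build inhomogeneous two-tori, as in \cite{ST83}.

Beyond standard facts on Lie group actions, we use only Benoist's list of the groups $N$ and his Theorem~\ref{thm:benoist}, which is needed to define $B$. We quote both in the form recalled in \cite[Section 2]{LR}. No result proved in \cite{LR} is used. That paper also treats rank $4$, a separate problem which we do not discuss.

\subsection*{Organization}
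Section~\ref{sec:prelim} fixes notation and defines $B$. Section~\ref{sec:bricks} proves the gluing rule in all dimensions. Section~\ref{sec:rank3} specializes it to $\T^4$, proves Theorem~\ref{thm:intro}, and matches our list with that of \cite{LR}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The nilpotent groups and their orbits}

Let $d\ge2$, and split $W=\R^{d+1}$ into blocks $W_1,\dots,W_k$ of consecutive coordinates, of sizes $m_1,\dots,m_k$. Let $\cT$ be the associative algebra of block diagonal matrices in which every block is a scalar plus a strictly upper triangular matrix. The projections $1_\ell$ onto the $W_\ell$ are central in $\cT$. Put
\[
\nn=\{X\in\cT:\tr X=0\},\qquad N=N_{m_1,\dots,m_k}=\exp\nn .
\]
Up to conjugacy these are the maximal connected nilpotent subgroups of $\SL(d+1,\R)$ without elliptic elements \cite{Ben94}. The map $\exp\colon\nn\to N$ is a diffeomorphism, and $\log g$ is a polynomial in $g$.

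An $N$-orbit in $\Sph^d$ is obtained by prescribing, for each block, either that it vanishes or the position and sign of its last nonzero coordinate. So each orbit is a cell, and its frontier consists of orbits of lower dimension.

Write $x_\ell$ for the last coordinate of $W_\ell$, and $y_\ell$ for the one before it if $m_\ell\ge2$. The hyperplane $H_\ell=\ker x_\ell$ is a \emph{wall}. We call the open orbits \emph{chambers} and the orbits of codimension one \emph{faces}. The chamber $\cO=\{x_1,\dots,x_k>0\}$ has the faces
\begin{align*}
F_\ell&=\{x_\ell=0,\ x_j>0\text{ for }j\ne\ell\}&&\text{if }m_\ell=1,\\
F_\ell^\pm&=\{x_\ell=0,\ \pm y_\ell>0,\ x_j>0\text{ for }j\neq\ell\}&&\text{if }m_\ell\ge2.
\end{align*}
For a face $F\subset H_\ell$ we put $m(F)=m_\ell$, and we call $F$ and $H_\ell$ \emph{even} or \emph{odd} according to the parity of $m_\ell$. Set $F_\ell^*=F_\ell$ and $(F_\ell^\pm)^*=F_\ell^\mp$.

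The group $\Sigma$ of matrices $\sum_\ell\pm1_\ell$ commutes with $N$. It acts simply transitively on the chambers, and transitively on the faces in each wall.

\subsection{The group of a structure}

Let $V=\T^d$ carry a projective structure for which $\Gamma'=h^{-1}(N)$ has finite index in $\Gamma\cong\Z^d$.

\begin{theorem}[Benoist {\cite[Section 3]{Ben94}}]\label{thm:benoist}
The action of $N$ on $\Sph^d$ lifts uniquely to an action on $\Vt$ for which $D$ is equivariant. The stabilizer $\Gamma_0\subset\Gamma'$ of an open orbit $\Omega\subset\Vt$ is the same for all $\Omega$, and $\Gamma_0\backslash\overline\Omega$ is compact.
\end{theorem}

The orbits in $\Vt$ are the components of the preimages of the orbits in $\Sph^d$. Each one covers its image, which is a cell, so $D$ is injective on it. Every point of $\Vt$ lies in some $\overline\Omega$, as one sees by lifting a short generic segment.

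Let $\bb$ be the span of $\log h(\Gamma_0)$. It is abelian, and we call $B=\exp\bb$ the \emph{group of the structure}. The next lemma is standard; compare \cite[Section 4.1]{Ben00} and \cite[Section 2]{LR}.

\begin{lemma}\label{lem:B}
The group $B$ acts freely and properly on $\Vt$ and commutes with $\Gamma$. The group $\Gamma_0$ acts on $\Vt$ as the lattice $h(\Gamma_0)\cong\Gamma_0$ of $B$. The rank of the structure is $\dim B$.
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma_0$ and $x\in\Omega$, the points $\gamma x$ and $h(\gamma)x$ lie in $\Omega$ and have the same image under $D$, so they are equal. By density $\gamma$ acts as $h(\gamma)$ on all of $\Vt$. Thus $h$ embeds $\Gamma_0$ as a discrete subgroup of the vector group $B$, and this subgroup spans $B$, so it is a cocompact lattice. As $\Gamma_0$ acts properly, so does $B$, and the stabilizers are compact, hence trivial. Since $B$ commutes with $h(\Gamma)$, its lifted action commutes with $\Gamma$.

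An $N$-orbit $F\subset\Vt$ of least dimension is closed and lies in some $\overline\Omega$. So $\Gamma_0\backslash F$ is a closed aspherical manifold with fundamental group $\Z^{\dim B}$, and $\dim F=\dim B$.
\end{proof}

\section{Bricks and Words in Rank $d-1$}\label{sec:bricks}

In this section $\bb\subset\nn$ is an abelian subalgebra of dimension $d-1$, and
\[
B=\exp\bb,\qquad \cc=\R I\oplus\bb .
\]
The action of $B$ is locally free at $[p]\in\Sph^d$ exactly when $X\mapsto Xp$ is injective on $\cc$. Since $\Sigma$ commutes with $B$, local freeness on one chamber implies it on all chambers, and likewise for the faces in a given wall. We call a wall, and the faces in it, \emph{free} if $B$ is locally free on these faces.

\subsection{Chains and words}

A \emph{transversal} is a smooth path $\alpha$ in $\Sph^d$ such that $B$ is locally free at each of its points and $\alpha$ is nowhere tangent to a $B$-orbit. Equivalently, $(b,\tau)\mapsto b\,\alpha(\tau)$ is a local diffeomorphism.

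\begin{lemma}\label{lem:chain}
Suppose that $B$ is the group of a structure on $\T^d$. Then $\Vt$ can be identified with $B\times\R$ so that $D(b,\tau)=b\,\alpha(\tau)$ for a transversal $\alpha$. The chambers and faces met by $\alpha$ form a bi-infinite periodic sequence. The group $B$ is locally free on all of them.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:B}, $\Vt$ is a principal $B$-bundle over a simply connected $1$-manifold, that is, over $\R$. A section gives $\alpha$. The developing image is a union of $N$-orbits on which $B$ is locally free. As the rank is $d-1$, these are chambers and faces, and at least one is a face. A $B$-orbit in such a face is open in it, so $\alpha$ crosses the walls transversally, at a discrete set of times. The open $N$-orbits in $\Vt$ correspond to the complementary intervals.

The group $\Gamma'/\Gamma_0$ has rank one, so there is $\gamma\in\Gamma'$ with $\gamma^2\notin\Gamma_0$. Then $\gamma^2$ preserves the orientation of $B\backslash\Vt$ and moves every interval. Hence the sequence of intervals is bi-infinite and $\gamma^2$ shifts it. Periodicity follows because $h(\gamma^2)\in N$ preserves each chamber and each face.
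\end{proof}

This sequence is the \emph{chain} of the structure. Write its $i$th chamber as $\epsilon_i\cO$ with $\epsilon_i\in\Sigma$, and the face through which $\alpha$ leaves that chamber as $\epsilon_iw_i$, where $w_i$ is a face of $\cO$. We call $(w_i)_{i\in\Z}$ the \emph{word} of the structure.

If $w_i\subset H_\ell$, then $\epsilon_{i+1}$ differs from $\epsilon_i$ in the sign of the $\ell$th block, and $\epsilon_iw_i=\epsilon_{i+1}w_i^*$. So a word and $\epsilon_0$ determine a chain, which is periodic if and only if the word is. The closure of the $i$th open orbit of $\Vt$ develops onto the \emph{brick}
\[
\epsilon_i\,(w_{i-1}^*\cup\cO\cup w_i).
\]
We count bricks modulo $\Sigma$, that is, over $\cO$. The \emph{bricks of $B$} are those that occur in some torus with group $B$.

\subsection{The commutative algebra}

Let $p_0\in W$ be the sum of the last basis vectors of the blocks.

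\begin{definition}\label{def:types}
We call $\bb$ \emph{regular} if $\cc$ is the kernel of a linear form $\lambda$ on a commutative subalgebra $A=A_1\times\dots\times A_k$ of $\cT$, with $A_\ell=1_\ell A$, such that $a\mapsto ap_0$ is a bijection $A\to W$.

We say that $\bb$ has \emph{Hopf type} if $B$ is locally free on the chambers and, after renumbering the blocks, $H_1$ is the only free wall, $m_1\geq4$ is even, and $y_1/x_1$ is $B$-invariant.
\end{definition}

\begin{proposition}\label{prop:algebra}
If $B$ is locally free on the chambers and has a free wall, then $\bb$ is regular or has Hopf type.
\end{proposition}

\begin{proof}
Let $A$ be a maximal commutative subalgebra of $\cT$ containing $\cc$. It contains the center of $\cT$, so $A=\prod_\ell A_\ell$. Call $W_\ell$ \emph{cyclic} if $A_\ell v=W_\ell$ for some $v\in W_\ell$. In that case $a\mapsto av$ is injective on $A_\ell$, because $av=0$ gives $aW_\ell=A_\ell av=0$. Moreover every vector of $W_\ell$ with $x_\ell\neq0$ is $av$ with $a$ invertible, so it also generates $W_\ell$. If all blocks are cyclic, $\bb$ is therefore regular.

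Suppose that $W_1$ is not cyclic. Then $m_1\ge3$, since a block of $\cT$ of size at most two is central and cyclic. If $q$ lies in a face of a free wall $H_\ell$, then $\cc q=H_\ell$ by dimension, so every $W_j$ with $j\ne\ell$ is cyclic. Hence $H_1$ is the only free wall, and the other blocks are cyclic. Put
\[
W'=\bigoplus_{j\ge2}W_j,\qquad K=W_1\cap\ker x_1\cap\ker y_1,
\]
let $p'$ be the component of $p_0$ in $W'$, and let $\mm$ be the ideal of nilpotent elements of $A_1$.

For $u\in W_1\setminus K$, the point $[u+p']$ lies in a chamber or in a face of $H_1$. So $\cc(u+p')$ is a hyperplane of $W$. It is contained in the proper subspace $A_1u\oplus W'$, whence
\begin{equation}\label{eq:hyper}
\cc(u+p')=A_1u\oplus W',\qquad \dim A_1u=m_1-1 .
\end{equation}
If $x_1(u)=0$, then $\mm u\subset K$, and \eqref{eq:hyper} forces $\mm u=K$. If $x_1(u)\ne0$, note that $\mm$ acts by zero on the line $W_1/A_1u$. Thus $\mm W_1$ lies in $A_1u\cap\ker x_1$, which has dimension $m_1-2=\dim K$. Together these give
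\begin{equation}\label{eq:mW}
\mm W_1=K .
\end{equation}
So $A$ acts by scalars on $W_1/K$, and $y_1/x_1$ is invariant.

It remains to see that $m_1$ is even. By \eqref{eq:hyper} and \eqref{eq:mW}, the map $X\mapsto X(u+p')$ is a bijection from $\cc$ onto $\R u\oplus K\oplus W'$. It sends $X$ into $K$ exactly when $X$ kills $W'$ and is nilpotent on $W_1$. Therefore
\begin{equation}\label{eq:iso}
\cc\cap\mm\longrightarrow K,\quad X\longmapsto Xu,\qquad\text{is bijective for every }u\in W_1\setminus K .
\end{equation}
In fixed bases its determinant is a homogeneous polynomial in $u$ of degree $m_1-2$, with no zero on the connected set $W_1\setminus K$. It has the same sign at $u$ and $-u$, so its degree is even.
\end{proof}

\subsection{The invariant function}

Suppose that $\bb$ is regular. For $m_\ell\ge2$, let $t_\ell\in A_\ell$ be the element sending the last basis vector of $W_\ell$ to the preceding one. Define
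\[
s_\ell=\lambda\bigl(t_\ell^{\,m_\ell-1}\bigr)\quad\text{if }m_\ell\ge2,\qquad\quad s_\ell=\lambda(1_\ell)\quad\text{if }m_\ell=1 .
\]
If $\bb$ has Hopf type, put $s_1=1$ and $s_\ell=0$ for $\ell\ne1$. In both cases, when $s_\ell\neq0$ we give the faces of $\cO$ in $H_\ell$ the following \emph{signs}:
\begin{equation}\label{eq:sign}
\sigma(F)=-\sgn s_\ell\quad\text{if }m_\ell\text{ is odd},\qquad\quad
\sigma(F_\ell^\pm)=\pm\sgn s_\ell\quad\text{if }m_\ell\text{ is even}.
\end{equation}

\begin{proposition}\label{prop:ends}
Let $\bb$ be regular or of Hopf type. Then $B$ is locally free on the chambers, and $H_\ell$ is free if and only if $s_\ell\ne0$. There is a diffeomorphism $\cO\cong\R^{d-1}\times\R$ whose last coordinate $f$ is $B$-invariant and tends to $\sigma(F)\cdot\infty$ at every point of every free face $F$ of $\cO$.
\end{proposition}

\begin{proof}
For Hopf type, take $f=y_1/x_1$. Suppose that $\bb$ is regular, and identify $W$ with $A$ by $a\mapsto ap_0$. An element $p$ has components $p_\ell=x_\ell1_\ell+\nu_\ell$ with $\nu_\ell$ nilpotent. The chambers thus consist of invertible elements, and $B$ is locally free there.

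Let $m=m_\ell\geq2$. The element $\nu_\ell-y_\ell t_\ell$ lies in the span of the first $m-2$ basis vectors of $W_\ell$, which is killed by any product of $m-2$ nilpotent elements of $A_\ell$. Hence
\begin{equation}\label{eq:top}
\lambda(\nu_\ell^{\,m-1})=s_\ell\,y_\ell^{\,m-1}.
\end{equation}

\emph{Freeness.} Let $q$ lie in a face of $H_\ell$. Its components other than $q_\ell$ are invertible, so its annihilator in $A$ is the kernel of the nilpotent operator $q_\ell$ on $A_\ell$. Local freeness at $q$ means that this kernel is a line on which $\lambda\ne0$. For $m_\ell=1$ the kernel is $\R1_\ell$. For $m=m_\ell\ge2$ it is a line exactly when $q_\ell^{\,m-1}\ne0$, and is then spanned by $q_\ell^{\,m-1}$. By \eqref{eq:top}, the condition is $s_\ell\neq0$ in both cases.

\emph{The function.} The logarithm
\[
\log p=\sum_{\ell}\Bigl((\log x_\ell)1_\ell-\sum_{r=1}^{m_\ell-1}\frac1r\Bigl(-\frac{\nu_\ell}{x_\ell}\Bigr)^{r}\Bigr)
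\]
induces a diffeomorphism $\cO\to A/\R I$, under which $B$ acts by the translations in $\cc/\R I$. So $f=\lambda\circ\log$ is an invariant linear coordinate in this chart. As $p$ approaches a point of a free face in $H_\ell$, the terms from the other blocks stay bounded. By \eqref{eq:top}, the dominant term of $f$ is
\[
s_\ell\log x_\ell\quad\text{if }m_\ell=1,\qquad\quad
-\frac{s_\ell}{m_\ell-1}\Bigl(-\frac{y_\ell}{x_\ell}\Bigr)^{m_\ell-1}\quad\text{if }m_\ell\ge2 .
\]
This gives the signs \eqref{eq:sign}.
\end{proof}

The $B$-orbits in $\cO$ are open in the fibers of $f$. So a path in $\cO$ is a transversal exactly when the derivative of $f$ along it never vanishes.

\subsection{The words of tori}

A word $(w_i)$ is \emph{admissible} if its letters are free faces of $\cO$ and $\sigma(w_i)=-\sigma(w_{i-1}^*)$ for all $i$. In other words, the two faces of each brick lie at opposite ends of $f$. By \eqref{eq:sign} the condition reads
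\begin{equation}\label{eq:rule}
\sigma(w_{i+1})=(-1)^{m(w_i)}\,\sigma(w_i):
\end{equation}
the sign is kept after an even letter and reversed after an odd one.

\begin{theorem}\label{thm:words}
If $B$ is the group of a structure of rank $d-1$ on $\T^d$, then $\bb$ is regular or has Hopf type, and the word of the structure is periodic and admissible.

Conversely, let $\bb$ be regular or of Hopf type. Take a chain with periodic admissible word, a lattice $\Lambda\subset B$, and an element $g\in N$ commuting with $B$. Then there is a structure of rank $d-1$ on $\T^d$ with group $B$, with this chain, and with holonomy group $\langle\Lambda,g\rangle$.
\end{theorem}

\begin{proof}
Given a structure, Lemma~\ref{lem:chain} and Proposition~\ref{prop:algebra} apply. On the $i$th interval, $\epsilon_i\alpha$ is a transversal in $\cO$ running from $w_{i-1}^*$ to $w_i$. The function $f$ is strictly monotone along it, so its two infinite limits are opposite. Thus the word is admissible.

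For the converse, let $L$ be a period of the chain. For $0\le i<L$ choose a short arc $\alpha_i$ that passes from the $i$th chamber to the next through the face $\epsilon_iw_i$, transversally to the wall. Put $\alpha_L=g\alpha_0$; this is such an arc for $i=L$, since $g$ preserves every $N$-orbit. The $B$-orbits in a free face are open in it, so these arcs, if short enough, are transversals.

Use $\epsilon_i$ and Proposition~\ref{prop:ends} to identify the $i$th chamber with $\R^{d-1}\times\R$. The halves of $\alpha_{i-1}$ and $\alpha_i$ in this chamber are graphs over half-lines of the $f$-axis, and by admissibility these half-lines go to opposite ends. Choose a smooth graph over the whole axis that agrees with them near the ends. Doing this for $1\le i\le L$ joins $\alpha_0$ to $g\alpha_0$ by a transversal. As $g$ commutes with $B$, this extends to a transversal $\alpha\colon\R\to\Sph^d$ that follows the chain and satisfies $\alpha(\tau+1)=g\,\alpha(\tau)$.

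Now $D(b,\tau)=b\,\alpha(\tau)$ is a local diffeomorphism on $B\times\R$. It is equivariant for the translation group $\Lambda\times\Z$, with $h(b,j)=bg^j$. So it defines a structure on the torus $(\Lambda\times\Z)\backslash(B\times\R)$. The open $N$-orbits are the products of $B$ with the intervals between crossings, so $\Gamma_0=\Lambda$. Hence the structure has group $B$ and rank $d-1$.
\end{proof}

Let $n_0$ be the number of free even walls, and let $n_\pm$ be the number of free odd faces of $\cO$ of sign $\pm$. Call a free face of $\cO$ \emph{active} if it is even or if $n_+n_->0$.

\begin{corollary}\label{cor:count}
Let $\bb$ be regular or of Hopf type. The bricks of $B$ are the sets $F\cup\cO\cup F'$, where $F$ and $F'$ are active faces of opposite signs. Their number is
\[
(n_0+n_+)(n_0+n_-)\quad\text{if }n_+n_->0,\qquad\quad n_0^2\quad\text{if }n_+n_-=0 .
\]
In particular, $B$ is the group of a torus if and only if $n_0>0$ or $n_+n_->0$.
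\end{corollary}

\begin{proof}
By \eqref{eq:rule} the odd letters of an admissible word alternate in sign. In a periodic word they therefore take both signs or are absent, so every letter is active.

Conversely, if $F$ and $F'$ are active and have opposite signs, then $F'$ may follow $F^*$. If exactly one of the two is odd, append to $F^*F'$ a free odd face of sign $-\sigma(F^*)$. Repeating the resulting two or three letters gives an admissible word containing the brick. For the count, note that each free even wall contributes one face of each sign.
\end{proof}

\begin{remark}
For the unipotent group $N_{d+1}$ there is only one wall. So it admits tori of rank $d-1$ only if $d+1$ is even. In that case it does: let $A$ be generated by a nilpotent Jordan block $J$, and let $\lambda$ be the coefficient of $J^d$.
\end{remark}

\begin{lemma}\label{lem:affine}
A structure whose chain never crosses some wall is affine.
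\end{lemma}

\begin{proof}
If $H_\ell$ is never crossed, one of the forms $x=\pm x_\ell$ is positive on the developing image. For $\gamma\in\Gamma'$ we have $x\circ h(\gamma)=\chi(\gamma)x$, where $\chi\colon\Gamma'\to\R_{>0}$ is a homomorphism. Extend $\chi$ to $\Gamma$, and put $\xi=\sum_{\gamma\in\Gamma/\Gamma'}\chi(\gamma)^{-1}\,x\circ h(\gamma)$. The hemisphere $\{\xi>0\}$ contains the developing image and is preserved by all of $h(\Gamma)$.
\end{proof}

\section{The Classification on $\T^4$}\label{sec:rank3}

Now let $d=4$ and $m_1\ge\dots\ge m_k$. We write $e_i$ for the basis vectors and $E_{ij}$ for the elementary matrices. Let $J_m$ be the upper triangular nilpotent Jordan block of size $m$, and put
\[
P_m=\R[J_m],\qquad Q=\langle I_3,E_{13},E_{23}\rangle .
\]
Let $A$ be a product of such algebras, placed along the diagonal, and let $\lambda\ne0$ be a linear form on $A$ with $\lambda(I)=0$. Then
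\[
\bb(A,\lambda)=\{X\in A:\ \tr X=\lambda(X)=0\}
\]
is regular. For a factor $P_m$ the number $s_\ell$ is the value of $\lambda$ on the corner matrix $E_{1m}$ of that block, and for a factor $Q$ it is $0$.

For a $2\times2$ matrix $U$, and a plane $\Pi$ of $2\times2$ matrices whose nonzero elements are invertible, put
\[
\bb(\Pi,U)=\left\{\begin{pmatrix}aI_2&aU+M&0\\0&aI_2&0\\0&0&-4a\end{pmatrix}:\ a\in\R,\ M\in\Pi\right\}.
\]

\begin{theorem}\label{thm:main}
Up to conjugation, the pairs $(N,\bb)$ that come from structures of rank $3$ on $\T^4$ are exactly the following.
\begin{enumerate}
\item $N=N_{4,1}$ and $\bb=\bb(\Pi,U)$, with the single brick $F_1^-\cup\cO\cup F_1^+$.
\item $\bb=\bb(A,\lambda)$, with $N$, $A$ and $\lambda$ as in the table. The bricks are the unions of $\cO$ with two active faces of opposite signs \eqref{eq:sign}.
\end{enumerate}
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
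\begin{tabular}{lllll}
$N$ & $A$ & condition on $\lambda$ & active faces & bricks\\ \hline
$N_5$ & & no structures & & \\
$N_{4,1}$ & $P_4\times P_1$ & $s_1\ne0$ & $F_1^\pm$ & $1$\\
$N_{3,2}$ & $(P_3\text{ or }Q)\times P_2$ & $s_2\ne0$ & $F_2^\pm$ & $1$\\
$N_{3,1,1}$ & $P_3\times P_1^2$ & $s_1s_2<0$ or $s_1s_3<0$ & all free faces & $2$, $3$ or $4$\\
 & $(P_3\text{ or }Q)\times P_1^2$ & $s_1=0$, $s_2s_3<0$ & $F_2,F_3$ & $1$\\
$N_{2,2,1}$ & $P_2^2\times P_1$ & $s_1s_2\ne0$ & $F_1^\pm,F_2^\pm$ & $4$\\
 & & $s_1\ne0$, $s_2=0$ & $F_1^\pm$ & $1$\\
$N_{2,1,1,1}$ & $P_2\times P_1^3$ & $s_1\ne0$, $n_+n_-=0$ & $F_1^\pm$ & $1$\\
 & & $s_1\ne0$, $n_+n_->0$ & all free faces & $4$ or $6$\\
 & & $s_1=0$, $n_+n_->0$ & all free faces & $1$ or $2$\\
$N_{1,1,1,1,1}$ & $P_1^5$ & none; $n_\pm\ge1$, $n_++n_-\le5$ & all free faces & $n_+n_-$
\end{tabular}
\end{center}
For each such $\bb$, the words of tori are exactly the periodic admissible words. Given such a word, a lattice $\Lambda\subset B$ and an element $g\in N$ commuting with $B$, there is a structure of rank $3$ with that word and with holonomy group $\langle\Lambda,g\rangle$.
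\end{theorem}

\begin{proof}
By Theorem~\ref{thm:words} and Corollary~\ref{cor:count}, we only have to list the regular and Hopf type algebras with $n_0>0$ or $n_+n_->0$.

\emph{The regular case.} Let $m=m_\ell\geq2$, $t=t_\ell$, and number the basis of $W_\ell$ from $1$ to $m$. If $t^{m-1}\ne0$, then $t^{m-1}e_m,\dots,te_m,e_m$ is a triangular change of basis. It normalizes $N$ and turns $A_\ell$ into $P_m$.

Otherwise $m\ge3$ and $H_\ell$ is not free. If $m\geq4$, the only other possible wall has size one, so there is no brick. If $m=3$, let $t'\in A_\ell$ send $e_3$ to $e_1$. Then $te_2=t^2e_3=0$ and $t'e_2=t'te_3=te_1=0$, so $A_\ell=Q$.

The table is now read from Corollary~\ref{cor:count}. The groups $N_5$, $N_{4,1}$, $N_{3,2}$ and $N_{2,2,1}$ have just one odd wall. So $n_+n_-=0$, there are $n_0^2$ bricks, and an even wall must be free. (For $N_{2,2,1}$ we may exchange the first two blocks.) For $N_{3,1,1}$ we have $n_0=0$, so the $s_\ell$ must take both signs. If $s_1s_2<0$, there are $2$, $3$ or $4$ bricks according as $s_1s_3$ is zero, positive or negative. For $N_{2,1,1,1}$ we have $n_0\le1$ and $n_++n_-\le3$. For the diagonal group the $s_\ell$ take both signs, since they are not all zero and their sum is $\lambda(I)=0$.

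\emph{The remaining case.} If $\bb$ is not regular, it has Hopf type, so $N=N_{4,1}$. We use the notation of the proof of Proposition~\ref{prop:algebra}; here $K=\langle e_1,e_2\rangle$. Let $X\in\mm$. By \eqref{eq:mW} there is a nonzero $u\in\langle e_3,e_4\rangle$ with $Xu\in\R e_1$, and by \eqref{eq:iso} there is $Y\in\mm$ with $Yu=e_2$. Then $Xe_2=XYu=YXu=0$. So the elements of $\mm$ are $2\times2$ matrices in rows $1,2$ and columns $3,4$. By \eqref{eq:iso}, $\bb\cap\mm=\cc\cap\mm$ is a plane $\Pi$ whose nonzero elements are invertible. Hence $\bb=\bb(\Pi,U)$ for some $U$.

Conversely, $\bb(\Pi,U)$ is abelian and leaves $y_1/x_1$ invariant, so $H_2$ is not free. Suppose that an element of $\cc$ kills a vector with $(x_1,y_1)\ne(0,0)$ and $x_2\ne0$. Then both its eigenvalues vanish, so it is a singular element of $\Pi$, hence zero. Thus $\bb(\Pi,U)$ has Hopf type, with $n_0=1$ and $n_\pm=0$.
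\end{proof}

This also proves part (1) of Theorem~\ref{thm:intro}. We turn to the other two parts.

\subsection{One brick or several}

\begin{proof}[Proof of Theorem~\ref{thm:intro}(2)]
Suppose that there is a single brick. By Corollary~\ref{cor:count}, the active faces are either the two faces of one even block or the faces of two blocks of size one. By \eqref{eq:rule} the word is constant in the first case and alternates in the second, so the chain has period $2$ or $4$. The blocks involved have even total size, so they do not fill $\R^5$. Some wall is therefore never crossed, and Lemma~\ref{lem:affine} applies.

Suppose that there are at least two bricks. Then two distinct active faces $F$ and $F'$ have the same sign. Let $v=F$ if $F$ is even. If $F$ is odd, let $v=FG$, where $G$ is a free odd face of the opposite sign. Define $v'$ from $F'$ in the same way. Repeating $v^jv'$ gives an admissible word, for every $j\geq1$. The letter $F'$ occurs once in $v^jv'$, so the least period of this word, and hence of its chain, exceeds $j$. Realize all these words with the same $\Lambda$ and $g$.

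An isomorphism of universal covers normalizing $N$ is a diffeomorphism $\varphi$ with $D'\circ\varphi=a\circ D$, where $a$ normalizes $N$. It carries one chain to the other, up to shift, reversal and the permutation of $N$-orbits induced by $a$. So it preserves the least period, which takes infinitely many values on our family.
\end{proof}

\subsection{Dependence on $N$}

\begin{proof}[Proof of Theorem~\ref{thm:intro}(3)]
Let a structure have rank $3$ with respect to $N$. Suppose that its holonomy also lies, up to finite index, in a second group $N'$ of the same kind, with associated algebra $\bb'$. A finite-index subgroup of $h(\Gamma_0)$ lies in $N'$, so $B\subset N'$. The two lifts of the action of $B$ to $\Vt$ agree. By Lemma~\ref{lem:B}, a finite-index subgroup of $\Gamma_0$ therefore preserves the open $N'$-orbits, which gives $\bb\subset\bb'$. By symmetry $\bb=\bb'$.

Each block of $N$ defines a weight on $\cc$, namely the eigenvalue on that block. If these weights are distinct, the blocks are the generalized weight spaces of $\cc$.

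Suppose instead that two of the weights coincide. This does not happen for $\bb(\Pi,U)$. So $\bb$ is regular, and up to scale $\lambda$ is the difference of the two eigenvalues. Then $s_\ell\neq0$ only for these two blocks, and only if they have size one. Since there is a brick, both have size one. The brick is then unique, and
\begin{equation}\label{eq:overlap}
\cc=\R I_2\times A',
\end{equation}
where $A'$ is the product of the other $A_\ell$. The block sizes of $N$ are thus the dimensions of the generalized weight spaces, with one $2$ split into $1+1$.

The same alternatives hold for $N'$. If $N$ and $N'$ are not conjugate, then one of them, say $N$, is as in \eqref{eq:overlap}, and the blocks of $N'$ are the generalized weight spaces. As $\cc$ is scalar on a block of $N'$ of size two, the linear form for $N'$ is a multiple of the coefficient of $J_2$ in that block. So there is a single brick for $N'$ as well. According to the block sizes of $A'$, we obtain three families:
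\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
$A'$ & $N$ & $N'$\\ \hline
$P_1^3$ & $N_{1,1,1,1,1}$ & $N_{2,1,1,1}$\\
$P_2\times P_1$ & $N_{2,1,1,1}$ & $N_{2,2,1}$\\
$P_3$ or $Q$ & $N_{3,1,1}$ & $N_{3,2}$
\end{tabular}
\end{center}
All three occur: Theorem~\ref{thm:words} with $g=1$ gives structures with holonomy in $B\subset N\cap N'$.
\end{proof}

\subsection{Comparison with the normal forms of Leitner and Riestenberg}

The proof is complete, and we record how to pass between Theorem~\ref{thm:main} and the lists of \cite[Section 4]{LR}. Faces are indexed there by the vanishing coordinate rather than by the block. The constant and alternating faces of \cite{LR} are our odd and even faces, and the two notions of admissible word agree, since both ask that the faces of each brick lie at opposite ends of $B\backslash\cO$.

The algebras $\bb(\Pi,U)$ form their case (b) for $N_{4,1}$. Indeed, $\Pi$ has a basis $\left(\begin{smallmatrix}0&j\\1&k\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&p\\0&q\end{smallmatrix}\right)$, and the determinant is a definite form on $\Pi$ exactly when $(p-k)^2+4jq<0$.

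For $\bb(A,\lambda)$, take a basis $Y,X_1,X_2,X_3$ of $A\cap\nn$ with $\lambda(Y)\ne0$. Then $\bb$ is spanned by the elements $X_i-\lambda(X_i)Y/\lambda(Y)$. The choices of $Y$ below give the generators in \cite{LR}. The last column is in the parameters of that paper.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllll}
$N$ & case & arises when & $Y$ & $(s_1,s_2,\dots)$ up to scale\\ \hline
$N_{4,1}$ & (a) & always & $E_{14}$ & $(1,*)$\\
$N_{3,2}$ & (A) & $s_1\ne0$ & $E_{13}$ & $(1,-ek)$\\
 & (B) & $s_1=0$ & $E_{45}$ & $(0,1)$\\
$N_{3,1,1}$ & (1a) & $A_1=P_3$, $\lambda(E_{13})\ne0$ & $E_{13}$ & $(10,\,b-5e,\,b+5e)$\\
 & (1b) & $A_1=Q$, $\lambda(E_{13})\ne0$ & $E_{13}$ & $(0,\,b-5e,\,b+5e)$\\
 & (1c) & $\lambda(E_{13})=0\ne\lambda(t_1)$ & $t_1$ & $(0,\,s-5t,\,s+5t)$\\
 & (2) & $\lambda(E_{13})=\lambda(t_1)=0$ & diagonal & $(0,\,-5a-b,\,5a-b)$\\
$N_{2,2,1}$ & (1) & $s_2=-s_1$ & $E_{12}$ & $(1,-1,*)$\\
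 & (2) & $s_2=0$ & $E_{12}$ & $(1,0,*)$\\
$N_{2,1,1,1}$ & (1) & $s_1\ne0$ & $E_{12}$ & $(5,\alpha_3,\alpha_4,\alpha_5)$\\
 & (2a) & $s_1=0$, $s_3\ne s_4$ & $E_{44}-E_{55}$ & $(0,\beta_3,\beta_4,\beta_5)$\\
$N_{1,1,1,1,1}$ & & always & diagonal & $\kappa$
\end{tabular}
\end{center}
When $s_1s_2\ne0$ for $N_{2,2,1}$, a diagonal conjugation arranges $s_2=-s_1$. In case (2a), a permutation of blocks arranges $s_3\neq s_4$.

Conversely, the algebras that \cite{LR} lists in these cases are all regular. On a block of size three their generators lie in $\langle I_3,\,cE_{12}+E_{23},\,E_{13}\rangle$ for some $c$, and on the block of size four they commute with a nilpotent matrix of rank three. Substituting the last column into Theorem~\ref{thm:main} gives the inequalities and the bricks of \cite{LR}, and their remaining statements on affine structures are instances of Lemma~\ref{lem:affine}.

\begin{thebibliography}{Ben00}

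\bibitem[AS11]{AS11}
I.~V. Arzhantsev and E.~V. Sharoyko, \emph{Hassett--Tschinkel correspondence: modality and projective hypersurfaces}, J. Algebra \textbf{348} (2011), 217--232.

\bibitem[AZ22]{AZ22}
I.~Arzhantsev and Yu.~Zaitseva, \emph{Equivariant completions of affine spaces}, Russian Math. Surveys \textbf{77} (2022); arXiv:2008.09828.

\bibitem[Ben94]{Ben94}
Y.~Benoist, \emph{Nilvari\'et\'es projectives}, Comment. Math. Helv. \textbf{69} (1994), 447--473.

\bibitem[Ben00]{Ben00}
Y.~Benoist, \emph{Tores affines}, Contemp. Math. \textbf{262} (2000), 1--38.

\bibitem[HT99]{HT99}
B.~Hassett and Yu.~Tschinkel, \emph{Geometry of equivariant compactifications of $\mathbb G_a^n$}, Int. Math. Res. Not. (1999), no.~22, 1211--1230.

\bibitem[KL84]{KL84}
F.~Knop and H.~Lange, \emph{Commutative algebraic groups and intersections of quadrics}, Math. Ann. \textbf{267} (1984), 555--571.

\bibitem[LR26]{LR}
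A.~Leitner and J.~M. Riestenberg, \emph{Projective structures on $\T^4$ of rank $3$ and $4$}, with an appendix by W.~de Graaf, arXiv:2611.36183 (2026).

\bibitem[NY74]{NY74}
T.~Nagano and K.~Yagi, \emph{The affine structures on the real two-torus. I}, Osaka J. Math. \textbf{11} (1974), 181--210.

\bibitem[ST83]{ST83}
D.~Sullivan and W.~Thurston, \emph{Manifolds with canonical coordinate charts: some examples}, Enseign. Math. \textbf{29} (1983), 15--25.

\end{thebibliography}

\end{document}
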